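\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\vphi}{\varphi}
\newcommand{\ovl}{\overline}
\newcommand{\h}{\widehat{h}_{\varphi}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Counting $S$-Integral Points in Orbits]{Counting $S$-Integral Points in Orbits by Weighting Preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vphi$ be a rational map of degree $d \geq 2$ on $\bb{P}^1$ over a number field. Yap showed that a non-preperiodic orbit contains $O(|S|(\log|S|+1)^5)$ points that are $S$-integral relative to a non-exceptional point $\beta$. We give a short proof of this theorem and of its uniform version, with the exponent of the logarithm lowered to $3$. The proof weights the iterated preimages of $\beta$ by their ramification and charges each integral point to preimages at which Roth's inequality fails. Superattracting points $\beta$ need no separate treatment.
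\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Fix a number field $K$, a finite set $S$ of places of $K$ that includes the archimedean ones, and a rational map $\vphi: \bb{P}^1 \to \bb{P}^1$ over $K$ of degree $d \geq 2$. A point $x \in \bb{P}^1(K)$ is \emph{$S$-integral relative to} $\beta \in \bb{P}^1(K)$ if $x$ and $\beta$ have different reductions at every place outside $S$. The point $\beta$ is \emph{non-exceptional} if the number of points in $\vphi^{-n}(\beta)$ tends to infinity with $n$. By a theorem of Silverman \cite{Sil93}, an orbit of $\vphi$ contains only finitely many points that are $S$-integral relative to such a $\beta$.

Hsia and Silverman \cite{HS11} bounded the number of these points by an exponential function of $|S|$, and Yap \cite{Yap23} brought the bound down to $O(|S|(\log|S|+1)^5)$. The purpose of this note is to give a simpler proof of Yap's theorem. The new proof also gives a smaller exponent.

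\begin{theorem} \label{Main1}
Given $K$ and $\vphi$, there is a constant $c_1 = c_1(K,\vphi)$ such that
$$\left|\{ n \geq 0 \mid \vphi^n(\alpha) \text{ is $S$-integral relative to } \beta \}\right| \leq c_1 |S| (\log |S|+1)^3$$
for every $S$ as above, every non-preperiodic $\alpha \in \bb{P}^1(K)$ and every non-exceptional $\beta \in \bb{P}^1(K)$.
\end{theorem}

As in \cite{Yap23}, this is a consequence of a bound whose constant depends on the degree alone. Here $h(\vphi)$ is the height of $\vphi$ and $\h$ is its canonical height.

\begin{theorem} \label{Main2}
There is a constant $c_2 = c_2(d)$ such that the number of $n$ counted in Theorem \ref{Main1} is at most
$$c_2 |S| (\log |S|+1)^2 \log(\log|S|+2) + \log_d^+ \left( \frac{h(\vphi)+1}{\h(\alpha)} \right).$$
\end{theorem}

Northcott's theorem bounds $\h(\alpha)$ away from zero on the non-preperiodic points of $\bb{P}^1(K)$, so Theorem \ref{Main2} implies Theorem \ref{Main1}. The two statements contain Theorems 1.1 and 1.2 of \cite{Yap23}, where the powers of $\log|S|+1$ are $5$ and $6$ respectively.

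Apart from basic properties of heights and the Riemann--Hurwitz formula, the only result we quote is a quantitative Roth theorem for one algebraic number at one place. Yap's proof has an input of the same kind, and the version he uses would serve here too (Remark \ref{GrossRemark}).

\subsection{Related Results}
The strategy of pulling $\beta$ back under an iterate of $\vphi$ and then applying Roth's theorem is Silverman's \cite{Sil93}. Its quantitative form in \cite{HS11} rests on an inverse function theorem and on a bound for the ramification of iterates. Our Lemmas \ref{Pullback} and \ref{Decay} are versions of these two tools, for which we include short proofs. Another exponential bound was obtained by Krieger et al.\ \cite{KLS15}, and Mello \cite{Mel19} extended the results of \cite{HS11} to semigroups of maps. For recent work on backward orbits, see Padhy--Rout \cite{PR26}.

The closest work is \cite{Yap23}, and we take three ideas from it. The first is to pull back about $\log|S|$ times, so that Roth's theorem can be used at a single place. The second is that the best number of pullbacks depends on how close the orbit comes to $\beta$. The third is the pigeonhole argument that makes the bound independent of $\beta$.

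What is new here is the count. Yap needs the ramification over $\beta$ to stay bounded. Under that hypothesis he pulls back to a fixed level, sorts the indices $n$ by how many places give an approximation of a given quality, and pushes forward again with a Lipschitz estimate. He handles superattracting $\beta$ by a second argument, based on Taylor expansions along the cycle. We replace both arguments by one inequality, Proposition \ref{Charge}. We do not revisit the results on $S$-units in \cite[Section 6]{Yap23}.

\subsection{Proof sketch}
Write $x_n = \vphi^n(\alpha)$ and $H_n = \h(x_n)$, and let $\lambda_v$ be the normalized logarithmic chordal distance at $v$. We ignore error terms in this sketch. If $x_n$ is $S$-integral relative to $\beta$, the ratios $\lambda_v(x_n,\beta)/H_n$ for $v \in S$ add up to $1$. So it is enough to fix $v$ and bound the sum of these ratios over $n$.

Give each $\gamma \in \vphi^{-j}(\beta)$ the weight $\mu_j(\gamma) = e_\gamma(\vphi^j)/d^j$, where $e_\gamma$ denotes the ramification index. Every level of the preimage tree then has total weight $1$. When $x_n$ is close to $\beta$, the earlier points $x_{n-j}$ follow a branch $\beta = \beta_0, \beta_1, \ldots$ of the tree, and
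$$\frac{\lambda_v(x_n,\beta)}{H_n} \leq \mu_j(\beta_j)\, \kappa_j, \qquad \text{where } \kappa_j = \frac{\lambda_v(x_{n-j},\beta_j)}{H_{n-j}}.$$
The approximation exponent $\kappa_j$ starts below $4$. If it is below $4$ at a level $J \asymp \log|S|+1$ where all weights are small, the left side is negligible. Otherwise $\kappa_j < 4 \leq \kappa_{j+1}$ for some $j<J$. The left side is then at most $4d$ times the weight of $\beta_{j+1}$, and $x_{n-j-1}$ is an exception to Roth's inequality for $\beta_{j+1}$.

Each preimage has $O(J \log J)$ exceptions and the first $J$ levels have total weight $J$, so the sum over $n$ is $O(J^2 \log J)$. Ramification does no harm, because it moves weight within a level without changing the total.

\section{Background and Notations}
For a place $v$ of $K$ above the place $p$ of $\bb{Q}$, we normalize $|\cdot|_v$ so that it restricts to $|\cdot|_p^{N_v}$ on $\bb{Q}$, where $N_v = [K_v:\bb{Q}_p]/[K:\bb{Q}]$. The product formula then holds without multiplicities, and $|\cdot|_v$ satisfies the triangle inequality because $N_v \leq 1$. We fix an extension of each $|\cdot|_v$ to $\ovl{K}$, and write $\|\cdot\|_v$ for the maximum norm of a vector. The absolute logarithmic height of $x \in \bb{P}^m(K)$ is $h(x) = \sum_v \log \|x\|_v$.

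Let $L/K$ be an extension of degree at most $r$. On $L$, our extension of $|\cdot|_v$ equals $|\cdot|_w^{\theta}$, where $|\cdot|_w$ is the normalized absolute value at some place $w$ of $L$ and $\theta = [L:K]/[L_w:K_v] \leq r$. Hence
\begin{equation} \label{eq:Liouville}
\bigl| \log |c|_v \bigr| \leq r\, h(c) \qquad \text{for } c \in L^*.
\end{equation}

The height $h(\vphi)$ is the height of the coefficient vector of $\vphi$, as a point of $\bb{P}^{2d+1}$. The canonical height satisfies $\h \circ \vphi = d\, \h$ and is positive at non-preperiodic points. There is a constant $C_0 = C_0(d) \geq 1$ such that
\begin{equation} \label{eq:Canonical}
|\h - h| \leq A := C_0 (h(\vphi)+1) \qquad \text{on } \bb{P}^1(\ovl{K}).
\end{equation}
For these facts see \cite[Proposition 6]{HS11}. If $\vphi^j(z) = y$, then $\h(z) \leq \h(y)$, and so
\begin{equation} \label{eq:PreimageHeight}
h(z) \leq h(y) + 2A.
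\end{equation}

For $x,y \in \bb{P}^1(\ovl{K})$, choose homogeneous coordinates and put
$$x \wedge y = x_0y_1 - x_1y_0, \qquad \lambda_v(x,y) = -\log \frac{|x \wedge y|_v}{\|x\|_v \|y\|_v}.$$
A point $x \in \bb{P}^1(K)$ is $S$-integral relative to $\beta$ exactly when $\lambda_v(x,\beta) = 0$ for all $v \notin S$. In that case $x \neq \beta$, and the product formula gives
\begin{equation} \label{eq:Integral}
\sum_{v \in S} \lambda_v(x,\beta) = h(x) + h(\beta).
\end{equation}

The next lemma is Liouville's inequality. It says that no point is very close to two different algebraic points.

\begin{lemma} \label{Separation}
Let $y \neq z$ be points of $\bb{P}^1(L)$, where $[L:K] \leq r$. For every place $v$ of $K$ and every $x \in \bb{P}^1(\ovl{K})$,
$$\min\{\lambda_v(x,y), \lambda_v(x,z)\} \leq r\,(h(y) + h(z) + 2).$$
In particular, taking $x=y$, the same bound holds for $\lambda_v(y,z)$.
\end{lemma}

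\begin{proof}
As $w$ runs over the places of $L$, the numbers $\lambda_w(y,z)$ have sum $h(y)+h(z)$. They are non-negative at finite places and at least $-N_w \log 2$ at infinite places, so each is at most $h(y)+h(z)+\log 2$. Therefore $\lambda_v(y,z) \leq r(h(y)+h(z)+\log 2)$. The identity $(y \wedge z)x = (x \wedge z)y - (x \wedge y)z$ shows that the minimum in the statement is at most $\lambda_v(y,z) + \log 2$.
\end{proof}

We use the following quantitative Roth theorem. Bounds of this kind go back to Davenport and Roth and to Bombieri and van der Poorten \cite{BvP88}. We quote the version of Evertse and Ferretti, which is already stated in homogeneous form.

\begin{theorem}[{\cite[Theorem 3.1]{EF13}}] \label{Roth}
Let $v$ be a place of $K$, and let $\gamma \in \bb{P}^1(\ovl{K})$ have degree at most $r$ over $K$. At most $2^{18}10^9 \log(6r) \log\log(6r)$ points $x \in \bb{P}^1(K)$ satisfy
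$$\lambda_v(x,\gamma) \geq 3h(x) \quad \text{and} \quad h(x) \geq \max\{h(\gamma), 2\}.$$
\end{theorem}

To read this off from \cite{EF13}, swap the coordinates if necessary so that $\gamma = [a:1]$ with $|a|_v \leq 1$. In the notation of that paper, take the single place $v$, the linear forms $X_0 - aX_1$ and $X_1$ with exponents $-3$ and $0$, and
$$n = R = 2, \qquad D = r, \qquad \varepsilon = 1, \qquad H^* = e^{h(\gamma)}.$$
The forms have determinant $1$. For $x \in \bb{P}^1(K)$, the inequality for the first form is $\lambda_v(x,\gamma) \geq 3h(x)$, and the inequality for the second always holds. Finally, a proper linear subspace of $\ovl{K}^2$ accounts for at most one point of $\bb{P}^1$.

\section{Reduction Steps}
From now on $\alpha$ is non-preperiodic and $\beta$ is non-exceptional. We set
$$s = |S|, \qquad x_n = \vphi^n(\alpha), \qquad H_n = \h(x_n) = d^n \h(\alpha),$$
$$B = \max\{A, h(\beta)\}, \qquad J = 3 \lceil d \log (16 s) \rceil.$$
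Let $\cN$ be the set of $n \geq 0$ for which $x_n$ is $S$-integral relative to $\beta$. The points $x_n$ are pairwise distinct. In this section we show that it suffices to count those of large height.

\begin{theorem} \label{Reduced}
There is a constant $C_1 = C_1(d) \geq 1$ such that, with $T = C_1 s\, d^{2J} B$, the set
$$\cN' = \{ n \in \cN \mid n \geq J \text{ and } H_n \geq T\}$$
has $O_d(s J^2 \log J)$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main2} from Theorem \ref{Reduced}]
Since $J = O_d(\log s + 1)$, the set $\cN'$ and the $J$ indices $n < J$ fit within the first term of the bound. Every other $n \in \cN$ lies in one of three ranges.

\begin{enumerate}
\item $H_n < A$. The number of such $n$ is at most
$$\log_d^+ \left( \frac{A}{\h(\alpha)} \right) + 1 \leq \log_d^+ \left( \frac{h(\vphi)+1}{\h(\alpha)} \right) + O_d(1).$$

\item $A \leq H_n < B/(6s)$. Here we follow \cite[Proposition 3.8]{Yap23}. If this range is not empty, then $B = h(\beta)$. By \eqref{eq:Integral}, each $n \in \cN$ then has a place $v \in S$ with $\lambda_v(x_n,\beta) \geq B/s$. If two indices $m \neq n$ in this range had the same place, Lemma \ref{Separation} and \eqref{eq:Canonical} would give
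$$B/s \leq h(x_m) + h(x_n) + 2 \leq H_m + H_n + 4A < B/s.$$
So this range contains at most $s$ elements of $\cN$.

\item $B/(6s) \leq H_n < T$. The number of such $n$ is at most $\log_d(6C_1 s^2 d^{2J}) + 1$, which is $O_d(J)$.
\end{enumerate}

Adding these counts gives Theorem \ref{Main2}.
\end{proof}

\section{The weighted preimage tree}
We now prove Theorem \ref{Reduced}. The first lemma lifts an approximation through one application of $\vphi$. It is a form of \cite[Proposition 7]{HS11} at one place and for an algebraic target.

\begin{lemma} \label{Pullback}
There is a constant $C = C(d) \geq 1$ with the following property. Let $v$ be a place of $K$, let $y \in \bb{P}^1(\ovl{K})$ have degree at most $r$ over $K$, and let $x \in \bb{P}^1(K)$ satisfy $\vphi(x) \neq y$. Then for some $z \in \vphi^{-1}(y)$,
$$\lambda_v(\vphi(x), y) \leq e_z(\vphi)\, \lambda_v(x,z) + C r\, (h(y) + A).$$
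\end{lemma}

\begin{proof}
Represent each point of $\bb{P}^1$ by a vector of the form $(t,1)$ or $(1,0)$. Lift $\vphi$ to a pair $\Phi = (F,G)$ of binary forms of degree $d$ over $K$, scaled so that one coefficient is $1$. All coefficients then have height at most $h(\vphi)$, and $v$-adic absolute value at most $e^{h(\vphi)}$. Writing $e_z = e_z(\vphi)$, factor
$$\Phi(X) \wedge y = c \prod_{z \in \vphi^{-1}(y)} (X \wedge z)^{e_z}.$$
Each $X \wedge z$ has the form $X_0 - tX_1$ or $-X_1$, so $c$ is, up to sign, a non-zero coefficient of $y_1F - y_0G$. Thus $c \in K(y)^*$ and $h(c) \leq 2h(\vphi) + h(y) + \log 2$. Evaluating the factorization at $x$ and using $\|z\|_v \geq 1$, we get
$$\lambda_v(\vphi(x),y) - \sum_z e_z \lambda_v(x,z) \leq \log \frac{\|\Phi(x)\|_v}{\|x\|_v^d} + \log \|y\|_v - \log |c|_v.$$
The first term on the right is at most $h(\vphi) + \log(d+1)$. By \eqref{eq:Liouville}, the other two add up to at most $r(h(y) + h(c))$. So the right side is $O_d(r(h(y)+A))$.

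Now choose $z \in \vphi^{-1}(y)$ with $\lambda_v(x,z)$ maximal. If $z'$ is another preimage of $y$, then $[K(z,z'):K] \leq d^2 r$, and Lemma \ref{Separation} with \eqref{eq:PreimageHeight} gives
$$\lambda_v(x,z') \leq d^2 r\,(2h(y) + 4A + 2).$$
The terms with $z' \neq z$ can therefore be absorbed into the error.
\end{proof}

A point $\gamma \in \vphi^{-j}(\beta)$ has degree at most $d^j$ over $K$, and $h(\gamma) \leq 3B$ by \eqref{eq:PreimageHeight}. We give it the weight $\mu_j(\gamma) = e_\gamma(\vphi^j)/d^j$. Since $\vphi^j$ has degree $d^j$,
\begin{equation} \label{eq:Mass}
\sum_{\gamma \in \vphi^{-j}(\beta)} \mu_j(\gamma) = 1.
\end{equation}
A \emph{branch} is a sequence $\beta_0 = \beta, \beta_1, \ldots, \beta_J$ with $\vphi(\beta_{j+1}) = \beta_j$. Ramification indices are multiplicative, so along a branch
\begin{equation} \label{eq:Step}
\mu_{j+1}(\beta_{j+1}) = \frac{e_{\beta_{j+1}}(\vphi)}{d}\, \mu_j(\beta_j).
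\end{equation}
The next lemma is standard (compare \cite[Lemma 9]{HS11}). It is the only place where we need $\beta$ to be non-exceptional.

\begin{lemma} \label{Decay}
Every branch satisfies $\mu_J(\beta_J) \leq 1/(16s)$.
\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula, $\vphi$ has at most two totally ramified points. If three consecutive points of the branch were totally ramified, two of them would coincide, and they would lie on a cycle $Z$ of totally ramified points. Then $\vphi^{-1}(Z) = Z$ and $\beta \in Z$, so $\beta$ would be exceptional. Hence, by \eqref{eq:Step}, every three steps multiply the weight by at most $1 - 1/d$. This gives $\mu_J(\beta_J) \leq e^{-J/(3d)} \leq 1/(16s)$.
\end{proof}

Take $C_1 = 8C$ in the definition of $T$ and $\cN'$. For $v \in S$, $0 \leq j \leq J$ and $\gamma \in \vphi^{-j}(\beta)$, define the set of \emph{exceptions}
$$E_{v,j}(\gamma) = \{ n \in \cN' \mid \lambda_v(x_{n-j},\gamma) \geq 4H_{n-j} \}.$$

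\begin{lemma} \label{Exceptions}
The set $E_{v,0}(\beta)$ is empty, and each $E_{v,j}(\gamma)$ has at most $M$ elements, where $M = O_d(J \log J)$ depends only on $d$ and $J$.
\end{lemma}

\begin{proof}
For $n \in \cN'$ and $0 \leq j \leq J$ we have $H_{n-j} \geq T/d^J \geq 8B$. By \eqref{eq:Canonical},
\begin{equation} \label{eq:Comparable}
\tfrac{7}{8} H_{n-j} \leq h(x_{n-j}) \leq \tfrac{9}{8} H_{n-j}.
\end{equation}
Lemma \ref{Separation} now gives $\lambda_v(x_n,\beta) \leq h(x_n) + h(\beta) + 2 < 4H_n$, which is the first claim. If $n \in E_{v,j}(\gamma)$, then \eqref{eq:Comparable} gives
$$\lambda_v(x_{n-j},\gamma) \geq 3h(x_{n-j}) \quad \text{and} \quad h(x_{n-j}) \geq 7B \geq \max\{h(\gamma),2\}.$$
Different $n$ give different points $x_{n-j}$, so the second claim follows from Theorem \ref{Roth} with $r = d^J$.
\end{proof}

For $n \in \cN'$ and $v \in S$, let $m_v(n)$ be the total weight of the preimages at which $n$ is an exception:
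$$m_v(n) = \sum_{j=1}^{J} \ \sum_{\substack{\gamma \in \vphi^{-j}(\beta) \\ n \in E_{v,j}(\gamma)}} \mu_j(\gamma).$$
This weight controls how close $x_n$ can be to $\beta$.

\begin{proposition} \label{Charge}
For all $n \in \cN'$ and $v \in S$,
$$\frac{\lambda_v(x_n,\beta)}{H_n} \leq \frac{1}{2s} + 4d\, m_v(n).$$
\end{proposition}

\begin{proof}
We build a branch starting from $\beta_0 = \beta$. Given $\beta_i$ with $i < J$, we have $x_{n-i} \neq \beta_i$ because $x_n \neq \beta$. Lemma \ref{Pullback}, with $x = x_{n-i-1}$, $y = \beta_i$ and $r = d^i$, provides $\beta_{i+1} \in \vphi^{-1}(\beta_i)$ such that
$$\lambda_v(x_{n-i},\beta_i) \leq e_{\beta_{i+1}}(\vphi)\, \lambda_v(x_{n-i-1},\beta_{i+1}) + 4C d^i B.$$
Multiply this by $e_{\beta_i}(\vphi^i)$, which is at most $d^i$, and chain the inequalities for $0 \leq i < j$. For every $0 \leq j \leq J$ we obtain
$$\lambda_v(x_n,\beta) \leq e_{\beta_j}(\vphi^j)\, \lambda_v(x_{n-j},\beta_j) + 2C d^{2J} B.$$
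Since $H_n = d^j H_{n-j}$ and $H_n \geq T = 8Cs\, d^{2J} B$, it follows that
\begin{equation} \label{eq:Branch}
\frac{\lambda_v(x_n,\beta)}{H_n} \leq \mu_j(\beta_j)\, \frac{\lambda_v(x_{n-j},\beta_j)}{H_{n-j}} + \frac{1}{4s}.
\end{equation}

Let $j \leq J$ be the largest index with $n \notin E_{v,j}(\beta_j)$. It exists because $E_{v,0}(\beta)$ is empty. For this $j$, the right side of \eqref{eq:Branch} is at most $4\mu_j(\beta_j) + 1/(4s)$. If $j = J$, this is at most $1/(2s)$ by Lemma \ref{Decay}. If $j < J$, then $n \in E_{v,j+1}(\beta_{j+1})$, and \eqref{eq:Step} gives
\[
\mu_j(\beta_j) \leq d\, \mu_{j+1}(\beta_{j+1}) \leq d\, m_v(n). \qedhere
\]
\end{proof}

It remains to count the total weight in two ways.

\begin{proof}[Proof of Theorem \ref{Reduced}]
Let $n \in \cN'$. By \eqref{eq:Integral}, \eqref{eq:Comparable} and Proposition \ref{Charge},
$$\frac{3}{4} \leq \sum_{v \in S} \frac{\lambda_v(x_n,\beta)}{H_n} \leq \frac{1}{2} + 4d \sum_{v \in S} m_v(n),$$
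so $\sum_{v \in S} m_v(n) \geq 1/(16d)$. Summing over $n$, and using Lemma \ref{Exceptions} and \eqref{eq:Mass}, we find
$$\frac{|\cN'|}{16d} \leq \sum_{v \in S} \sum_{j=1}^{J} \sum_{\gamma \in \vphi^{-j}(\beta)} \mu_j(\gamma)\, |E_{v,j}(\gamma)| \leq sJM.$$
Hence $|\cN'| \leq 16 d\, sJM = O_d(sJ^2 \log J)$.
\end{proof}

\begin{remark} \label{GrossRemark}
The simplification does not depend on the sharper form of Roth's theorem. Yap uses a result of Gross \cite{Gro90}, recorded as \cite[Theorem 2.1]{Yap23}. It allows $O((\log r)^3)$ exceptions, above a height threshold that exceeds ours by a factor $\exp(O((\log r)^2))$. It is stated with exponent $5/2$, for the distance $|x-\gamma|_v$, and for $\gamma \notin \bb{P}^1(K)$. Passing to $\lambda_v$ costs $O(r(h(\gamma)+1))$, which the gap between $5/2$ and $3$ absorbs, and Lemma \ref{Separation} covers $\gamma \in \bb{P}^1(K)$. To use that version, multiply $T$ by $\exp(O_d(J^2))$ and take $M = O_d(J^3)$. The same proof then gives Theorem \ref{Main2} with first term $c_2|S|(\log|S|+1)^4$, which still contains Theorems 1.1 and 1.2 of \cite{Yap23}.
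\end{remark}

\end{document}
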